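\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\odd}{\chi_o}
\newcommand{\adm}{\operatorname{adm}_2}
\newcommand{\scol}{\operatorname{scol}_2}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\pr}[1]{\mathbb{P}\left[ #1 \right]}

\title{Asymptotically optimal bounds for odd colourings of sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A proper colouring of a graph $G$ is \emph{odd} if every non-isolated vertex sees some colour an odd number of times among its neighbours; $\odd(G)$ is the least number of colours in such a colouring.
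We prove that on minor-closed classes, the odd chromatic number and the chromatic number are asymptotically equal: if all graphs of a minor-closed class are $k$-colourable, then they all satisfy $\odd(G)\le k+O(\log k)$. The best previous bound was $2k-1$. In particular, graphs of treewidth $k$ satisfy $\odd(G)\le k+O(\log k)$, which was known for $k$-trees only.
We also prove that $\odd(G)\le a+O(\log a)$ for every graph $G$ of $2$-admissibility at most $a$. This extends the bound $\Delta+O(\log\Delta)$ of Dai, Ouyang and Pirot to graphs of unbounded maximum degree.
These bounds are tight up to the logarithmic term.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Graphs in this paper are finite and simple, $\log$ is the logarithm in base $2$, and $[k]\coloneqq\{1,\dots,k\}$. We write $N(v)$ for the open neighbourhood of a vertex $v$, and $\Delta(G)$ and $\chi(G)$ for the maximum degree and the chromatic number of a graph $G$. Suppose that some vertices of $G$ have been coloured. A colour is \emph{odd} for a set $X\subseteq V(G)$ if it is carried by an odd number of vertices of $X$. An \emph{odd colouring} of $G$ is a proper colouring of all its vertices in which $N(v)$ has an odd colour for every non-isolated vertex $v$. The least number of colours in an odd colouring is the \emph{odd chromatic number} $\odd(G)$. This parameter was introduced by Petru\v{s}evski and \v{S}krekovski~\cite{PeSk22}.

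\subsection{A motivation coming from two conjectures}
In an odd colouring, the two neighbours of a vertex of degree $2$ get distinct colours. So the $1$-subdivision of $K_n$ needs $n$ colours, although it is bipartite and $2$-degenerate. Two central conjectures predict that, in classes where such subdivided edges do no harm, the parity constraint costs almost nothing.

\begin{conj}[Petru\v{s}evski, \v{S}krekovski \cite{PeSk22}]\label{conj:planar}
Every planar graph $G$ satisfies $\odd(G)\le 5$.
\end{conj}

\begin{conj}[Caro, Petru\v{s}evski, \v{S}krekovski \cite{CPS22}]\label{conj:degree}
Every connected graph $G$ of maximum degree $\Delta\ge 3$ satisfies $\odd(G)\le\Delta+1$.
\end{conj}

The obvious approach to either conjecture loses a factor $2$. When a vertex is coloured greedily, each neighbour may forbid two colours: its own, and the one that would cancel its last odd colour. For Conjecture~\ref{conj:degree}, this factor was removed by Dai, Ouyang, and Pirot~\cite{DOP24}, who proved that $\odd(G)\le\Delta+O(\log\Delta)$. Chuet, Dai, Ouyang, and Pirot~\cite{CDOP25} later obtained the same bound for proper conflict-free colourings, where some colour must appear exactly once in each neighbourhood. These proofs apply the Lov\'asz Local Lemma with a dependency degree that grows with $\Delta$, so they do not reach sparse classes of unbounded degree. Our purpose is to remove the factor $2$ in those classes.

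\subsection{Minor-closed classes}
For a class $\cC$ of graphs, let $\chi(\cC)$ and $\odd(\cC)$ be the suprema of $\chi(G)$ and $\odd(G)$ over $G\in\cC$. Conjecture~\ref{conj:planar} states that $\odd(\cC)\le\chi(\cC)+1$ for the class of planar graphs. The upper bound for that class has been lowered from $9$ \cite{PeSk22} to $8$ \cite{FLRS23,PePo23}, and recently to $7$ \cite{JLS26}.

Cranston, Lafferty, and Song~\cite{CLS23} proved that $\odd(\cC)\le 2d+1$ for every minor-closed class $\cC$ of $d$-degenerate graphs; see also Liu~\cite{Liu24}. The results of Jim\'enez, Lintzmayer, and Sambinelli~\cite{JLS26} give $\odd(\cC)\le 2\chi(\cC)-1$ for every minor-closed class $\cC$. Our main result shows that the correct leading constant is $1$.

\begin{thm}\label{thm:minor}
There is a universal constant $C$ such that every minor-closed class $\cC$ with $2\le\chi(\cC)<\infty$ satisfies
\[\chi(\cC)\le\odd(\cC)\le\chi(\cC)+C\log\chi(\cC).\]
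\end{thm}

We do not need to know $\chi(\cC)$ in order to apply this theorem. For instance, let $f(t)$ be the largest chromatic number of a $K_t$-minor-free graph, which is $O(t)$ by a recent theorem of Norin and Steiner~\cite{NoSt26}. Then the largest odd chromatic number of such a graph is $f(t)+O(\log t)$.

Another special case is the class of graphs of treewidth at most $k$, which has chromatic number $k+1$.

\begin{cor}\label{cor:tw}
Every graph $G$ of treewidth at most $k$ satisfies $\odd(G)\le k+O(\log k)$.
\end{cor}

Kashima and Ozeki~\cite{KaOz25} proved that $\odd(G)\le k+2\lfloor\log k\rfloor+3$ when $G$ is a $k$-tree. Deleting edges can increase $\odd$, so this does not cover the other graphs of treewidth $k$, for which the best bound was $2k+1$~\cite{CLS23}.

\subsection{From maximum degree to admissibility}
Fix a linear ordering $<$ of $V(G)$. When $u<v$, we say that $u$ is \emph{earlier} than $v$ and that $v$ is \emph{later} than $u$. A \emph{back-path} from $v$ is either an edge $vu$ with $u<v$, or a path $vzu$ with $u<v<z$; in both cases $u$ is its \emph{end}. A \emph{fan} at $v$ is a set of back-paths from $v$, any two of which have only $v$ in common. The ordering is \emph{$a$-admissible} if every fan has at most $a$ paths. The \emph{$2$-admissibility} $\adm(G)$ is the least $a$ for which such an ordering exists. This parameter goes back to Kierstead and Trotter~\cite{KiTr94}, and it is bounded on every class of bounded expansion (see~\cite{Dvo13}).

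\begin{thm}\label{thm:adm}
There is a universal constant $C$ such that, for every integer $a\ge 2$, every graph $G$ with $\adm(G)\le a$ satisfies
\[\odd(G)\le a+C\log a.\]
\end{thm}

The paths of a fan at $v$ leave $v$ through distinct edges, so $\adm(G)\le\Delta(G)$. Hence Theorem~\ref{thm:adm} contains the bound $\Delta+O(\log\Delta)$ of~\cite{DOP24}, with a worse constant. The $1$-subdivision of $K_{a+1}$ shows that it is tight up to the logarithmic term, and that $2$-admissibility cannot be replaced with degeneracy.

Let $R(v)$ be the set of ends of the back-paths from $v$. The \emph{strong $2$-colouring number} $\scol(G)$ is the minimum, over all orderings, of $1+\max_v|R(v)|$. The paths of a fan have distinct ends, so
\begin{equation}\label{eq:adm-scol}
\adm(G)\le\scol(G)-1.
\end{equation}
Moreover, graphs of layered treewidth at most $w$ satisfy $\scol(G)\le 5w$ \cite{HeWo18}. Theorem~\ref{thm:adm} therefore has the following consequence. For large $s$ and $w$, it improves the bounds $2s-1$ of Hickingbotham~\cite{Hic23} and $8w-1$ of Liu~\cite{Liu24} on the odd chromatic number.

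\begin{cor}
If $\scol(G)\le s$, then $\odd(G)\le s+O(\log s)$. If $G$ has layered treewidth at most $w$, then $\odd(G)\le 5w+O(\log w)$.
\end{cor}

\subsection{Partial colourings}
Theorems~\ref{thm:minor} and~\ref{thm:adm} both follow from the next statement. It says that a logarithmic number of colours takes care of every vertex that is left uncoloured.

\begin{thm}\label{thm:partial}
Let $a\ge 16$ be an integer and let $G$ be a graph with $\adm(G)\le a$. There exist a set $S\subseteq V(G)$ and a proper colouring of $G[S]$ with at most $900\log a$ colours such that every non-isolated vertex $v$ of $G$ satisfies at least one of the following.
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{it:odd} $N(v)\cap S$ has an odd colour.
\item\label{it:out} $v\in S$, and $v$ has a neighbour outside $S$.
\end{enumerate}
\end{thm}

Given such a set $S$, one contracts each vertex satisfying~\ref{it:out} into a neighbour outside $S$, and properly colours the resulting minor with new colours. This last step is not new: it appears in the work of Abel \emph{et al.}~\cite{Abel18}, in~\cite{FLRS23}, and as the ``anchor lifting'' of~\cite{JLS26}. The partial colourings used in~\cite{JLS26} have $t-2$ colours for $K_t$-minor-free graphs, and this is where the factor $2$ comes from. Theorem~\ref{thm:partial} brings that number down to $O(\log t)$.

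To prove Theorem~\ref{thm:partial}, we isolate an induced subgraph whose maximum degree is polynomial in $a$. Within that subgraph, the probabilistic argument of~\cite{DOP24} applies. Every remaining vertex that needs attention has many neighbours in the subgraph. We reserve some of them for its exclusive use, and we colour those by linear algebra over $\F$. This part of the proof is insensitive to the size of the degrees.

Our results are asymptotic, and we have not optimised the constants. They give nothing new for planar graphs, and they do not settle Conjecture~\ref{conj:planar} or Conjecture~\ref{conj:degree}.

\subsection{Organisation of the paper}
Section~\ref{sec:proba} collects the probabilistic tools, and Section~\ref{sec:det} the deterministic ones, including the linear-algebraic lemma. We prove Theorem~\ref{thm:partial} in Section~\ref{sec:partial}, and deduce Theorems~\ref{thm:minor} and~\ref{thm:adm} in Section~\ref{sec:main}. In Section~\ref{sec:constructions}, we show that Theorem~\ref{thm:partial} is tight up to a multiplicative constant.

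\section{Probabilistic tools}\label{sec:proba}

\noindent
We use two standard results (see \cite{AlSp16,ErSp91}).

\begin{lemma}[Lopsided Lov\'asz Local Lemma]\label{lem:lll}
Let $E_1,\dots,E_n$ be events. Suppose that for each $i\in[n]$ there is a set $\Gamma(i)\subseteq[n]$, containing $i$ and of size at most $d$, such that
\[\pr{E_i\;\middle|\;\bigcap_{j\in J}\overline{E_j}}\le\rho\]
for every $J\subseteq[n]\setminus\Gamma(i)$ for which this conditional probability is defined. If $e\rho d\le 1$, then with positive probability none of the events occurs.
\end{lemma}

\begin{lemma}[Chernoff's bound]\label{lem:chernoff}
A binomial random variable of mean $\mu$ is at most $\mu/2$ with probability at most $e^{-\mu/8}$.
\end{lemma}

The next lemma is, up to the constants, the theorem of Dai, Ouyang, and Pirot~\cite{DOP24} on graph-hypergraph pairs with large edges. We include a short proof along the same lines as theirs.

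\begin{lemma}\label{lem:bounded}
Let $c$ and $D$ be positive integers with $ecD\le 2^c$, and let $F$ be a graph with $\Delta(F)<c$. Let $\cX$ be a family of subsets of $V(F)$, each of size at least $c$, such that every vertex lies in at most $D$ of them. Then $F$ has a proper $34c$-colouring in which every $X\in\cX$ has an odd colour.
\end{lemma}

\begin{proof}
Let $q\coloneqq 34c$, and let $\bsig$ be a uniformly random proper $q$-colouring of $F$. For $X\in\cX$, let $E_X$ be the event that $X$ has no odd colour, and fix a subset $M\subseteq X$ of size $c$.

Condition on the restriction of $\bsig$ to $V(F)\setminus M$. Then $\bsig$ is uniform among the proper extensions of this restriction. Colouring $M$ greedily shows that there are at least $(33c)^c$ of them. Let $T$ be the set of odd colours of $X\setminus M$. The event $E_X$ occurs if and only if the set of odd colours of $M$ is $T$, which is impossible unless $|T|\le c$.

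Assume that $|T|\le c$. We count the maps $M\to[q]$ whose set of odd colours is $T$. Order $M$, and call a vertex \emph{fresh} if its colour neither belongs to $T$ nor appears on a preceding vertex. The colour of a fresh vertex appears at least twice in $M$, so at most $c/2$ vertices are fresh. There are at most $2^c$ choices for the set of fresh vertices. Each fresh vertex has at most $q$ possible colours, and each other vertex has at most $2c\le q$ possible colours once its predecessors are coloured. So there are at most $2^cq^{c/2}(2c)^{c/2}=(272c^2)^{c/2}$ such maps, and the conditional probability of $E_X$ is at most
\[\frac{(272c^2)^{c/2}}{(33c)^c}=\left(\frac{272}{1089}\right)^{c/2}\le 2^{-c}.\]

Let $\Gamma(X)$ consist of the sets of $\cX$ that meet $M$; there are at most $cD$ of them. The events $E_{X'}$ with $X'\notin\Gamma(X)$ are determined by the colours outside $M$. So Lemma~\ref{lem:lll} applies with $\rho=2^{-c}$ and $d=cD$.
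\end{proof}

\section{Deterministic tools}\label{sec:det}

\noindent
We begin with two known lemmas, whose proofs are short enough to be given. The first one is a standard property of admissibility \cite{KiTr94,Dvo13}.

\begin{lemma}\label{lem:order}
In an $a$-admissible ordering, every vertex $v$ has at most $a$ earlier neighbours and satisfies $|R(v)|\le a^2$.
\end{lemma}

\begin{proof}
The edges from $v$ to its earlier neighbours form a fan, which gives the first bound. For the second, take an inclusion-wise maximal fan at $v$. Every back-path from $v$ shares a vertex other than $v$ with some path $Q$ of this fan. Ends are earlier than $v$ and middle vertices are later than $v$, so the shared vertex is either the end of both paths or the middle vertex of both. Hence each $u\in R(v)$ is either the end of a path $Q$ of length $1$, or an earlier neighbour of the middle vertex of a path $Q$ of length $2$. Each of the at most $a$ paths $Q$ thus accounts for at most $a$ vertices of $R(v)$.
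\end{proof}

\begin{lemma}[Favaron \cite{Fav85}]\label{lem:favaron}
For every graph $F$ and every integer $m\ge 1$, there is a set $Y\subseteq V(F)$ such that $\Delta(F[Y])<m$ and every vertex of $V(F)\setminus Y$ has at least $m$ neighbours in $Y$.
\end{lemma}

\begin{proof}
Choose $Y$ maximising $(m-\frac12)|Y|-|E(F[Y])|$. This quantity would increase if we removed a vertex with at least $m$ neighbours in $Y$, or added a vertex with fewer than $m$ neighbours in $Y$.
\end{proof}

The next lemma handles vertices of arbitrarily large degree. Kashima and Ozeki~\cite{KaOz25} observed that about $\log k$ common neighbours of $k$ vertices suffice to give an odd colour to each of them. Outside $k$-trees, common neighbours need not exist. We replace them with disjoint \emph{sets} of vertices that have the same effect modulo $2$.

\begin{lemma}\label{lem:linear}
Let $c$ and $w$ be positive integers with $2^c>w+1$. Let $G$ be a graph with an ordering in which $|R(v)|\le w$ for every vertex $v$, and let $H\subseteq V(G)$. Suppose that each $v\in H$ is given a set $P(v)$ of at least $4c(w+1)$ later neighbours, that these sets are pairwise disjoint, and that their union $Z$ induces a $4$-colourable graph. Then there exist $Z_0\subseteq Z$ and a proper $4c$-colouring of $G[Z_0]$ such that $N(v)\cap Z_0$ has an odd colour for every $v\in H$.
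\end{lemma}

\begin{proof}
Partition $Z$ into independent sets $I_1,\dots,I_4$. We use the palette $[4]\times[c]$, and we give the colour $(j,i)$ only to vertices of $I_j$, so the colouring is proper. At any time, let $\pi(u)\in\F^{[4]\times[c]}$ record the parity of the number of neighbours of $u$ in each colour.

We process the vertices of $H$ from the earliest to the latest, and we maintain that $\pi(u)\neq 0$ for every processed vertex $u$. When processing $v$, we colour only vertices of $P(v)$, all of which are still uncoloured. If a processed vertex $u$ has a neighbour $z\in P(v)$, then $u<v<z$, and so $u\in R(v)$. We therefore only need to look after the set $A\coloneqq R(v)\cup\{v\}$, which has size at most $w+1$.

Choose $j\in[4]$ such that $P\coloneqq P(v)\cap I_j$ has size at least $c(w+1)$. For $z\in P$, let $\nu(z)\in\F^A$ be the indicator vector of $N(z)\cap A$. Its coordinate at $v$ equals $1$. For $i=1,\dots,c$ in turn, choose
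\[K_i\subseteq P\setminus(K_1\cup\dots\cup K_{i-1})\]
so that $(\nu(z))_{z\in K_i}$ is a basis of the span of the vectors $\nu(z)$ with $z\in P\setminus(K_1\cup\dots\cup K_{i-1})$. Each $K_i$ has at most $w+1$ elements, so there is a vertex $z_0\in P\setminus(K_1\cup\dots\cup K_{c-1})$. The vector $\tau\coloneqq\nu(z_0)$ lies in all $c$ of those spans. Hence there are pairwise disjoint sets $T_i\subseteq K_i$ such that $\sum_{z\in T_i}\nu(z)=\tau$, that is,
\begin{equation}\label{eq:twins}
|N(u)\cap T_i|\equiv\tau_u \pmod 2\qquad\text{for all $u\in A$ and $i\in[c]$.}
\end{equation}
Note that $\tau_v=1$.

For a set $J\subseteq[c]$, consider the operation that gives the colour $(j,i)$ to all of $T_i$, for each $i\in J$. By~\eqref{eq:twins}, it leaves $\pi(u)$ unchanged for every $u\in A$ with $\tau_u=0$. For every $u\in A$ with $\tau_u=1$, it adds the indicator vector of $\{j\}\times J$ to $\pi(u)$, so at most one choice of $J$ results in $\pi(u)=0$. Since $2^c>|A|$, some choice of $J$ results in $\pi(u)\neq0$ for all $u\in A$ with $\tau_u=1$, and in particular for $u=v$. This choice maintains the invariant.

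At the end, we let $Z_0$ be the set of coloured vertices.
\end{proof}

\section{A partial colouring with few colours}\label{sec:partial}

In this section we prove Theorem~\ref{thm:partial}.

\subsection{Set-up}
Fix an $a$-admissible ordering of $G$, and let
\[c\coloneqq\lceil 20\log a\rceil,\qquad D\coloneqq a^{16},\qquad p\coloneqq a^{-11}.\]
Since $a\ge16$, we have $\log a\le a/4$, and hence
\begin{equation}\label{eq:c}
4\le c\le 6a\qquad\text{and}\qquad 2^c\ge a^{20}.
\end{equation}

Let $L$ be the set of vertices of degree at most $2c$. Let $L'$ be the set of vertices outside $L$ that have a neighbour in $L$, and let $U\coloneqq V(G)\setminus(L\cup L')$. Lemma~\ref{lem:favaron}, applied to $G[U]$, gives a partition $U=B\cup H$ such that
\begin{equation}\label{eq:BH}
\Delta(G[B])<D,\qquad\text{and every vertex of $H$ has at least $D$ neighbours in $B$.}
\end{equation}

The set $S$ will be the union of $L$ and of two disjoint subsets $Z_0$ and $Y$ of $B$. In particular, $S$ will avoid $L'$ and $H$. We colour $L$, $Z_0$, and $Y$ properly with three disjoint palettes. So the colouring of $G[S]$ will be proper, and an odd colour created at one step cannot be cancelled at another.

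\subsection{Colouring vertices of small degree}\label{sub:small}
We colour $L$ greedily with $4c+1$ colours, as in~\cite{PaTa09,CrLi24}. When we colour $x\in L$, each neighbour $y$ of $x$ forbids its own colour, if it has one, and the colour of the first vertex of $N(y)\cap L$ to have been coloured, if there is one. At most $4c$ colours are forbidden, so the procedure succeeds.

The colouring of $G[L]$ is proper. If $y$ has a neighbour in $L$, then the colour of the first such neighbour appears exactly once in $N(y)\cap L$, so $y$ satisfies~\ref{it:odd}. This covers all of $L'$. A non-isolated vertex of $L$ with no neighbour in $L$ has its neighbours in $L'$, so it will satisfy~\ref{it:out}. It remains to deal with the vertices of $H$ and $B$.

\subsection{Odd colours for the vertices of \texorpdfstring{$H$}{H}}
We first reserve private neighbours for each vertex of $H$, in such a way that the reserved set is very sparse.

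\begin{lemma}\label{lem:reserve}
There are pairwise disjoint sets $P(v)\subseteq B$, for $v\in H$, whose union $Z$ has the following properties.
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{it:a} Each $P(v)$ consists of at least $4c(a^2+1)$ later neighbours of $v$.
\item\label{it:b} Each vertex of $B$ has at most $3$ earlier neighbours in $Z$.
\item\label{it:c} Each vertex $x\in B$ with $N(x)\subseteq B$ has more than $c$ neighbours outside $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:BH} and Lemma~\ref{lem:order}, for each $v\in H$ we can fix a set $Q(v)\subseteq B$ of exactly $D-a$ later neighbours of $v$. If $z\in Q(v)$, then $v$ is an earlier neighbour of $z$. So each $z\in B$ lies in at most $a$ of these sets.

Each vertex $z\in B$ makes an independent random choice. For each $v$ with $z\in Q(v)$, it joins $P(v)$ with probability $p$, these outcomes being mutually exclusive. With the remaining probability, it joins no set. Thus $\pr{z\in Z}\le ap<1$. We define three types of bad events.

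For $v\in H$, the variable $|P(v)|$ is binomial with mean $\mu=p(D-a)\ge a^5/2$. The event of the first type at $v$ is that $|P(v)|\le\mu/2$. By Lemma~\ref{lem:chernoff}, its probability is at most $e^{-a^5/16}\le a^{-36}$.

For $x\in B$, the event of the second type at $x$ is that at least $4$ earlier neighbours of $x$ belong to $Z$. Its probability is at most $\binom{a}{4}(ap)^4\le(a^2p)^4=a^{-36}$.

For $x\in B$ with $N(x)\subseteq B$, fix $2c$ neighbours of $x$; this is possible because $x\notin L$. The event of the third type at $x$ is that at least $c$ of them belong to $Z$. Its probability is at most $\binom{2c}{c}(ap)^c\le(4ap)^c\le(a^2p)^4=a^{-36}$.

Each bad event is determined by the choices of at most $D$ vertices. The choice of $z\in B$ is involved in at most $a$ events of the first type. It is involved in an event of the second or third type at $x$ only if $x\in N(z)\cap B$, so in fewer than $D$ events of each of these types. Hence each bad event is mutually independent of all bad events outside a set of size at most $3D^2$ that contains it. Since $e\cdot a^{-36}\cdot 3D^2=3e/a^4\le1$, Lemma~\ref{lem:lll} gives an outcome in which no bad event occurs.

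In this outcome, \ref{it:b} and \ref{it:c} hold. So does \ref{it:a}, because by~\eqref{eq:c} and $a\ge 16$,
\[|P(v)|>a^5/4\ge 48a^3\ge 4c(a^2+1).\qedhere\]
\end{proof}

By~\ref{it:b}, the graph $G[Z]$ is $3$-degenerate, hence $4$-colourable. By Lemma~\ref{lem:order} and~\eqref{eq:c}, we may apply Lemma~\ref{lem:linear} with $w=a^2$. We obtain a set $Z_0\subseteq Z$ and a proper colouring of $G[Z_0]$ with $4c$ new colours, under which every vertex of $H$ satisfies~\ref{it:odd}.

\subsection{Odd colours for the vertices of \texorpdfstring{$B$}{B}}
Apply Lemma~\ref{lem:favaron} to $G[B\setminus Z_0]$ with $m=c$. This gives a set $Y\subseteq B\setminus Z_0$ such that $\Delta(G[Y])<c$ and
\begin{equation}\label{eq:Y}
\text{every vertex of $B\setminus(Z_0\cup Y)$ has at least $c$ neighbours in $Y$.}
\end{equation}
We set $S\coloneqq L\cup Z_0\cup Y$.

Let $\cX$ be the family of the sets $N(x)\cap Y$ with $x\in B$ that have size at least $c$. By~\eqref{eq:BH}, each vertex of $Y$ lies in fewer than $D$ of them, and by~\eqref{eq:c} we have $ecD\le 6ea^{17}\le 2^c$. Lemma~\ref{lem:bounded} gives a proper colouring of $G[Y]$ with $34c$ new colours, under which every $x\in B$ with at least $c$ neighbours in $Y$ satisfies~\ref{it:odd}.

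Now let $x\in B$ have fewer than $c$ neighbours in $Y$. By~\eqref{eq:Y}, $x$ belongs to $S$. We show that it has a neighbour outside $S$, and so satisfies~\ref{it:out}. Since $x\in U$, it has no neighbour in $L$. If $x$ has a neighbour outside $B$, then this neighbour lies in $L'\cup H$, which is disjoint from $S$. Otherwise, by~\ref{it:c}, $x$ has more than $c$ neighbours in $B\setminus Z$. One of them is not in $Y$, and hence not in $S$.

Every non-isolated vertex of $G$ thus satisfies \ref{it:odd} or \ref{it:out}. The number of colours used is at most
\[(4c+1)+4c+34c\le 840\log a+43\le 900\log a,\]
which completes the proof of Theorem~\ref{thm:partial}.\qed

\section{Asymptotic bounds on the odd chromatic number}\label{sec:main}

\noindent
We now extend the partial colouring to the whole graph. Both main theorems follow from a single statement.

\begin{thm}\label{thm:transfer}
Let $a\ge16$ be an integer and let $G$ be a graph with $\adm(G)\le a$. Then $G$ has an $a$-degenerate minor $G^*$ such that
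\[\odd(G)\le\chi(G^*)+900\log a.\]
\end{thm}

\begin{proof}
Fix an $a$-admissible ordering of $G$. Let $S$ and its colouring be given by Theorem~\ref{thm:partial}, and let $M\coloneqq V(G)\setminus S$. For each $x\in S$ that has a neighbour in $M$, let $\omega(x)$ be the earliest such neighbour. Let $G^*$ be obtained from $G[M]$ by joining $\omega(x)$ to all the other vertices of $N(x)\cap M$, for each such $x$. Contracting the edges $x\omega(x)$ of $G$ shows that $G^*$ is a minor of $G$.

Colour $M$ according to a proper colouring of $G^*$ with $\chi(G^*)$ new colours. The resulting colouring of $G$ is proper. A vertex satisfying~\ref{it:odd} keeps its odd colour. If $x$ satisfies~\ref{it:out}, then the colour of $\omega(x)$ appears exactly once in $N(x)$. So this is an odd colouring of $G$.

It remains to show that each $u\in M$ has at most $a$ earlier neighbours in $G^*$. We associate with each such neighbour $u'$ a back-path from $u$ in $G$. If $uu'\in E(G)$, we take the edge $uu'$. Otherwise, $u$ and $u'$ have a common neighbour $x\in S$ with $\omega(x)\in\{u,u'\}$, and $\omega(x)=u'$ because $u'<u$. We fix one such $x$, and take the edge $ux$ if $x<u$, or the path $uxu'$ if $x>u$. Distinct vertices $u'$ give distinct vertices $x$, since $u'=\omega(x)$. Moreover the vertices $x$ lie in $S$, while the vertices $u'$ lie in $M$. So these back-paths form a fan at $u$, and there are at most $a$ of them.
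\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adm}]
Apply Theorem~\ref{thm:transfer} with $a'\coloneqq\max\{a,16\}$. Since $G^*$ is $a'$-degenerate, we get $\odd(G)\le a'+1+900\log a'=a+O(\log a)$.
\end{proof}

For minor-closed classes, we need the following bound.

\begin{thm}[van den Heuvel, Ossona de Mendez, Quiroz, Rabinovich, Siebertz \cite{HOQRS17}]\label{thm:scol}
For every $t\ge4$, every $K_t$-minor-free graph $G$ satisfies $\scol(G)\le 5\binom{t-1}{2}$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
The lower bound holds because odd colourings are proper. Let $k\coloneqq\chi(\cC)$ and $G\in\cC$. Since $K_{k+1}\notin\cC$, the graph $G$ has no $K_t$-minor for $t\coloneqq\max\{k+1,4\}$. By~\eqref{eq:adm-scol} and Theorem~\ref{thm:scol}, we have $\adm(G)\le5k^2$, and $5k^2\ge16$. The minor $G^*$ given by Theorem~\ref{thm:transfer} belongs to $\cC$, so
\[\odd(G)\le\chi(G^*)+900\log(5k^2)\le k+O(\log k).\qedhere\]
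\end{proof}

\section{Constructions}\label{sec:constructions}

\noindent
We have seen that the leading terms in Theorems~\ref{thm:minor} and~\ref{thm:adm} are optimal. We now show that the number of colours in Theorem~\ref{thm:partial} has the right order of magnitude. Note that a graph on $n$ vertices has $2$-admissibility less than $n$.

\begin{prop}\label{prop:lower}
For every $\varepsilon\in(0,1)$ and every large enough $n$, there is a graph $G$ on $n$ vertices, none of them isolated, with the following property. If $G[S]$ is properly coloured and $N(v)\cap S$ has an odd colour for every $v\notin S$, then more than $(1-\varepsilon)\log n$ colours are used.
\end{prop}

\begin{proof}
Let $k\coloneqq\lfloor(1-\varepsilon)\log n\rfloor$ and $s\coloneqq\lfloor 3\log^2n\rfloor$, and let $G$ be the binomial random graph $G(n,1/2)$. With high probability, $G$ has no isolated vertex and no independent set of size greater than $3\log n$. In that case, every $k$-colourable induced subgraph has at most $s$ vertices.

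Fix a set $S$ of size at most $s$ and a map $S\to[k]$; there are at most $(kn+1)^s=e^{O(\log^3n)}$ such pairs. For $v\notin S$, the number of neighbours of $v$ in each non-empty colour class is even with probability $1/2$, independently over the classes and over the vertices $v$. So $N(v)\cap S$ has no odd colour with probability at least $2^{-k}\ge n^{\varepsilon-1}$. The probability that $N(v)\cap S$ has an odd colour for every $v\notin S$ is thus at most
\[(1-n^{\varepsilon-1})^{n-s}\le e^{-n^{\varepsilon}/2}.\]
By a union bound, with high probability this happens for none of the pairs.
\end{proof}

Proposition~\ref{prop:lower} limits our method, but it gives no lower bound on the error terms of our main theorems. We know of no class in which these terms need to be unbounded, and we propose the following strengthening.

\begin{conj}\label{conj:final}
There is a constant $K$ such that $\odd(G)\le\adm(G)+K$ for every graph $G$, and $\odd(\cC)\le\chi(\cC)+K$ for every minor-closed class $\cC$.
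\end{conj}

The cycle $C_5$ has $\odd(C_5)=5$ and $\adm(C_5)=2$, and it belongs to the class of $K_4$-minor-free graphs, which has chromatic number $3$. So the two parts of the conjecture require $K\ge3$ and $K\ge2$, respectively. Either part would give, up to an additive constant, the conjecture of Kashima and Ozeki~\cite{KaOz25} that every $k$-tree has an odd colouring with $k+2$ colours.

\begin{thebibliography}{99}

\bibitem{Abel18}
Z.~Abel, V.~Alvarez, E.~D. Demaine, S.~P. Fekete, A.~Gour, A.~Hesterberg, P.~Keldenich, and C.~Scheffer.
Conflict-free coloring of graphs.
\emph{SIAM J. Discrete Math.}, 32:2675--2702, 2018.

\bibitem{AlSp16}
N.~Alon and J.~H. Spencer.
\emph{The Probabilistic Method}.
Wiley, fourth edition, 2016.

\bibitem{CPS22}
Y.~Caro, M.~Petru\v{s}evski, and R.~\v{S}krekovski.
Remarks on odd colorings of graphs.
\emph{Discrete Appl. Math.}, 321:392--401, 2022.

\bibitem{CDOP25}
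Q.~Chuet, T.~Dai, Q.~Ouyang, and F.~Pirot.
New bounds for proper $h$-conflict-free colourings.
arXiv:2505.04543, 2025.

\bibitem{CLS23}
D.~W. Cranston, M.~Lafferty, and Z.-X. Song.
A note on odd colorings of 1-planar graphs.
\emph{Discrete Appl. Math.}, 330:112--117, 2023.

\bibitem{CrLi24}
D.~W. Cranston and C.-H. Liu.
Proper conflict-free coloring of graphs with large maximum degree.
\emph{SIAM J. Discrete Math.}, 38, 2024. arXiv:2211.02818.

\bibitem{DOP24}
T.~Dai, Q.~Ouyang, and F.~Pirot.
New bounds for odd colourings of graphs.
\emph{Electron. J. Combin.}, 31(4):P4.57, 2024.

\bibitem{Dvo13}
Z.~Dvo\v{r}\'ak.
Constant-factor approximation of the domination number in sparse graphs.
\emph{European J. Combin.}, 34:833--840, 2013.

\bibitem{ErSp91}
P.~Erd\H{o}s and J.~Spencer.
Lopsided Lov\'asz Local Lemma and Latin transversals.
\emph{Discrete Appl. Math.}, 30:151--154, 1991.

\bibitem{FLRS23}
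I.~Fabrici, B.~Lu\v{z}ar, S.~Rindo\v{s}ov\'a, and R.~Sot\'ak.
Proper conflict-free and unique-maximum colorings of planar graphs with respect to neighborhoods.
\emph{Discrete Appl. Math.}, 324:80--92, 2023.

\bibitem{Fav85}
O.~Favaron.
On a conjecture of Fink and Jacobson concerning $k$-domination and $k$-dependence.
\emph{J. Combin. Theory Ser. B}, 39:101--102, 1985.

\bibitem{HOQRS17}
J.~van den Heuvel, P.~Ossona de Mendez, D.~Quiroz, R.~Rabinovich, and S.~Siebertz.
On the generalised colouring numbers of graphs that exclude a fixed minor.
\emph{European J. Combin.}, 66:129--144, 2017.

\bibitem{HeWo18}
J.~van den Heuvel and D.~R. Wood.
Improper colourings inspired by Hadwiger's conjecture.
\emph{J. London Math. Soc.}, 98:129--148, 2018. arXiv:1704.06536.

\bibitem{Hic23}
R.~Hickingbotham.
Odd colourings, conflict-free colourings and strong colouring numbers.
\emph{Australas. J. Combin.}, 87:160--164, 2023.

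\bibitem{JLS26}
A.~Jim\'enez, C.~N. Lintzmayer, and M.~Sambinelli.
Proper conflict-free 7-coloring of planar graphs.
arXiv:2608.00555, 2026.

\bibitem{KaOz25}
M.~Kashima and K.~Ozeki.
Odd coloring of $k$-trees.
arXiv:2504.20573, 2025.

\bibitem{KiTr94}
H.~A. Kierstead and W.~T. Trotter.
Planar graph coloring with an uncooperative partner.
\emph{J. Graph Theory}, 18:569--584, 1994.

\bibitem{Liu24}
C.-H. Liu.
Proper conflict-free list-coloring, odd minors, subdivisions, and layered treewidth.
\emph{Discrete Math.}, 347:113668, 2024.

\bibitem{NoSt26}
S.~Norin and R.~Steiner.
A proof of the Linear Hadwiger Conjecture.
arXiv:2610.05291, 2026.

\bibitem{PaTa09}
J.~Pach and G.~Tardos.
Conflict-free colourings of graphs and hypergraphs.
\emph{Combin. Probab. Comput.}, 18:819--834, 2009.

\bibitem{PePo23}
J.~Petr and J.~Portier.
The odd chromatic number of a planar graph is at most 8.
\emph{Graphs Combin.}, 39, 2023.

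\bibitem{PeSk22}
M.~Petru\v{s}evski and R.~\v{S}krekovski.
Colorings with neighborhood parity condition.
\emph{Discrete Appl. Math.}, 321:385--391, 2022.

\end{thebibliography}

\end{document}
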